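\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{The sharp dimension threshold for the spectral gap of self-concordant Schr\"odinger operators, with application to quantum interior point methods}
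\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a self-concordant function on a convex subset of $\R^n$, and let $\Delta_g$ be the Laplace--Beltrami operator of its Hessian metric. Gribling, Apers, Nieuwboer and Walter showed that $-\frac12\Delta_g+\gamma^2f$ has spectral gap at least $\gamma/2$, regardless of conditioning, once $\gamma\gtrsim(n\log n)^5$. They asked whether this dependence on the dimension can be improved or removed, and whether the potential can be decoupled from the metric. We show that the true threshold is $n^{3/2}$. The gap is $(1+o(1))\gamma$ whenever $\gamma/n^{3/2}\to\infty$, and the lower bound extends to potentials that are strongly convex and smooth relative to $f$. Conversely, for $1\ll\gamma\ll n^{3/2}$ there are barriers with parameter at most $3$ for which the gap is an exponentially small multiple of $\gamma$. As an application, the number of annealing steps in the associated quantum interior point method drops by a factor of $n^{7/4}$.
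\end{abstract}

\noindent\textbf{AMS 2020 Subject Classification:} 35P15, 58J50, 81Q20, 90C51

\vspace{0.5em}
\noindent\textbf{Keywords:} spectral gap, self-concordance, Hessian metric, quantum interior point method

\section{Introduction}

Interior point methods are insensitive to the conditioning of an optimization problem because they measure distances with the Hessian of a self-concordant barrier~\cite{NN,NT}. Gribling, Apers, Nieuwboer and Walter~\cite{GANW} found that Schr\"odinger operators inherit this property if the kinetic energy is measured in the same way. They used this to design a quantum interior point method which follows a path of ground states. The method needs a spectral gap, and the gap is guaranteed only when a semiclassical parameter is large compared with the dimension. Since the number of steps grows with this parameter, it matters how large it really has to be.

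In precise terms, let $f$ be self-concordant on an open convex set $M\subseteq\R^n$, let $g=\p^2f$ be its Hessian metric, and consider
\begin{equation}\label{H}
H=-\tfrac12\Delta_g+\gamma^2V\qquad\text{on }L^2(M,\vol_g).
\end{equation}
The basic case is $V=f$. For fixed $f$ and $\gamma\to\infty$, the harmonic approximation~\cite{Simon} shows that the difference $\gap(H)$ between the two lowest eigenvalues is asymptotic to $\gamma$. The main theorem of~\cite{GANW} is the uniform statement that
\[
\gap(H)\ge\gamma/2\qquad\text{whenever}\qquad\gamma\ge C(n\log n)^5 .
\]
To our knowledge this is the best bound available. Section 1.3 of~\cite{GANW} asks whether the dependence on $n$ can be improved or even removed. It also asks whether $V$ and $g$ can be decoupled, as they can for the mirror Langevin diffusion under the condition $g\preceq\p^2V\preceq\kappa g$.

We answer both questions. For $V=f$ we prove
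\begin{equation}\label{intro}
\Bigl|\frac{\gap(H)}{\gamma}-1\Bigr|\le C\Bigl(\frac{n^{3/2}}{\gamma}\Bigr)^{1/3}\qquad\text{whenever}\qquad\gamma\ge Cn^{3/2},
\end{equation}
and we show that the exponent $3/2$ cannot be lowered.

The exponent is not the one suggested by the usual scales of the problem. The ground state lives at distance $r\approx\sqrt{n/\gamma}$ from the minimizer, so it lies in the region controlled by self-concordance as soon as $\gamma\gg n$. On the other hand, the error $\gamma^2r^3$ made by replacing the potential with a quadratic is smaller than the gap only when $\gamma\gg n^3$. At the threshold this error is far larger than the gap, so we cannot estimate the two eigenvalues separately. We compare the gradients of the logarithms of two ground states instead, in coordinates that make the metric as flat as possible.

Our contributions are as follows.
\begin{enumerate}
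\item We lower the sufficient condition from $\gamma\gtrsim(n\log n)^5$ to $\gamma\gtrsim n^{3/2}$, with the asymptotically exact value of the gap.
\item We prove the same lower bound when the potential is decoupled from the metric.
\item We construct barriers showing that $n^{3/2}$ is optimal up to a constant factor. In particular, no condition on $\gamma$ in terms of the barrier parameter alone suffices.
\end{enumerate}

\subsection{Application to a quantum interior point method}
To minimize $\langle\cc,x\rangle$ over $M$, the method of~\cite{GANW} takes $V=f+t\langle\cc,\cdot\rangle$ and increases $t$, moving from each ground state to the next by quantum annealing. For a barrier with parameter $\vartheta$, doubling $t$ takes $O(\sqrt{\gamma\vartheta})$ steps, which is $O((n\log n)^{5/2}\sqrt\vartheta)$ for the value of $\gamma$ required there. That count is obtained by approximating the ground states with Gaussians. We derive it directly from the gap, so that it remains valid for $\gamma\asymp n^{3/2}$. The result is $O(n^{3/4}\sqrt\vartheta)$ steps per doubling.

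\subsection{Related work}
The harmonic approximation in fixed dimension is developed in~\cite{Simon,HS}. Sj\"ostrand~\cite{Sj} treated Euclidean potential wells of growing dimension under structural assumptions on the potential. Non-asymptotic Euclidean estimates aimed at quantum algorithms appear in~\cite{GANW,Herman}. The digital simulation of Riemannian Schr\"odinger operators is studied in~\cite{Herman2}.

For convex potentials in Euclidean space, gap estimates follow from log-concavity of the ground state~\cite{BL,AC}. Extensions to variable curvature, such as~\cite{KNTW}, make assumptions on derivatives of the curvature. Self-concordance bounds the curvature of $g$ but none of its derivatives, and we do not prove log-concavity for~\eqref{H}.

Several of our tools are known. Spectral gaps under perturbations with an exponentially integrable gradient were studied in~\cite{AS}. Localizing a measure and comparing it with a log-concave one through the gradient of the log density ratio is the technique used for the Laplace approximation in~\cite{KGB}, and with an optimized choice of norm in~\cite{KS}. Our coordinates are Minty's parametrization of a monotone map~\cite{Minty}. Lemma~\ref{lem:ent} is a Gaussian version of Moser's crossover argument~\cite{Moser}.

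\subsection*{Organization}
Section~\ref{sec:main} states the main results, compares them with~\cite{GANW}, and proves the central estimate. Section~\ref{sec:ipm} treats the interior point method. The appendices contain the reduction to a nearly flat model, the construction of the extremal barriers, and two auxiliary facts.

\subsection*{Notation}
We write $\p$ for Euclidean derivatives and $\nabla$ for Riemannian ones, and $B_R$ for the open Euclidean ball of radius $R$ about $0$. For matrices and tensors, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\rm HS}$ the Hilbert--Schmidt norm. Eigenvalues are numbered $\lambda_0\le\lambda_1\le\cdots$, and $\gap=\lambda_1-\lambda_0$. The positive constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, never depend on $n$, $\gamma$, $f$ or $V$. They may depend on $\kappa$.

\section{Main results in the general setting}\label{sec:main}

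\subsection{Set-up}
Let $M\subseteq\R^n$ be open and convex. Let $f\in C^\infty(M)$ satisfy $g=\p^2f\succ0$, and $f\to\infty$ at $\p M$. Write $\|v\|_x^2=v^\top g(x)v$, and let $\|\cdot\|_x^*$ be the dual norm. We assume $f$ is \emph{self-concordant}:
\[
|\p^3f(x)[v,v,v]|\le2\|v\|_x^3\qquad\text{for all }x\in M,\ v\in\R^n .
\]
It is a \emph{barrier with parameter $\vartheta$} if also $\|\p f(x)\|_x^*\le\sqrt\vartheta$ for all $x$. We use two standard facts~\cite{NN}. First, $|\p^3f(x)[v_1,v_2,v_3]|\le2\prod_i\|v_i\|_x$. Second, if $r=\|z-x\|_x<1$, then $z\in M$ and
\begin{equation}\label{dikin}
(1-r)^2g(x)\preceq g(z)\preceq(1-r)^{-2}g(x).
\end{equation}
In particular $(M,g)$ is complete.

\begin{assumption}\label{ass:V}
The potential $V\in C^\infty(M)$ attains its minimum, and $g\preceq\p^2V\preceq\kappa g$ on $M$ for some $\kappa\ge1$.
\end{assumption}

The case $\kappa=1$ means that $V-f$ is affine. Under Assumption~\ref{ass:V} the sublevel sets of $V$ are compact. Hence the operator~\eqref{H}, defined by its quadratic form $\cE(\varphi)=\int(\frac12|\nabla\varphi|^2+\gamma^2V\varphi^2)\,d\vol_g$, has discrete spectrum and a unique positive normalized ground state $\psi$.

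We will apply the following identities to several such operators. If $u\psi$ is in the form domain, then
\begin{equation}\label{gs}
\cE(u\psi)-\lambda_0\|u\psi\|^2=\tfrac12\int|\nabla u|^2\psi^2\,d\vol .
\end{equation}
Thus the gap is the infimum of $\frac12\int|\nabla u|^2d\mu/\Var_\mu(u)$, where $\mu=\psi^2\vol$. Taking $u=e^\omega$ with $\omega$ bounded and Lipschitz gives Agmon's estimate~\cite{Agmon}:
\begin{equation}\label{agmon}
\cE(e^\omega\psi)\ge\int Q\,e^{2\omega}d\mu\quad\Longrightarrow\quad
\int\bigl(Q-\lambda_0-\tfrac12|\nabla\omega|^2\bigr)e^{2\omega}d\mu\le0 .
\end{equation}

\subsection{The gap bound}

\begin{theorem}\label{thm:gap}
For each $\kappa\ge1$ there is a constant $C$ with the following property. Let $f$ be self-concordant, let Assumption~\ref{ass:V} hold, and suppose $\delta:=(n^{3/2}/\gamma)^{1/3}\le1/C$. Then
\[
\gap(H)\ge(1-C\delta)\gamma,\qquad\lambda_0(H)\le\gamma^2\min V+Cn\gamma .
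\]
If $\kappa=1$, then also $\gap(H)\le(1+C\delta)\gamma$.
\end{theorem}

\begin{remark}
The smoothness of $f$ and $V$ is used only qualitatively. We do not claim that the power $1/3$ in $\delta$ is optimal, and we do not track the dependence on $\kappa$.
\end{remark}

The theorem follows from a stability result for nearly flat metrics on $\R^n$, which makes no reference to self-concordance.

\begin{assumption}\label{ass:model}
Let $R\ge\sqrt n$, $\eta>0$, $\frac12\le a\le b$, and put $\eps=\eta R$.
\begin{enumerate}
\item[(i)] $G$ is a smooth metric on $\R^n$, equal to $I$ outside $B_{3R}$, and everywhere
\[
\|G-I\|\le\eta,\qquad\|\p_vG\|\le(\eta/R)|v|,\qquad\|\Ric_G\|\le\eta .
\]
\item[(ii)] $U\in C^\infty(\R^n)$ satisfies $U(0)=0$, $\p U(0)=0$ and $aI\preceq\p^2U\preceq bI$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:model}
Let Assumption~\ref{ass:model} hold and put $\widetilde H=-\frac12\Delta_G+U$. There is a constant $C$, depending only on an upper bound for $b$, such that $\eps\le1/C$ implies
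\[
\sqrt a-C\eps\le\gap(\widetilde H)\le\sqrt b+C\eps,\qquad\lambda_1(\widetilde H)\le Cn .
\]
\end{proposition}

\begin{lemma}[Reduction to a nearly flat model]\label{lem:red}
In the setting of Theorem~\ref{thm:gap}, with $\delta$ small enough in terms of $\kappa$, there are $G$ and $U$ satisfying Assumption~\ref{ass:model} with
\[
\eps\le C\delta^{3/2},\qquad a\ge1-C\delta,\qquad b\le1+C(\kappa-1+\delta),
\]
such that $|\lambda_k(H)-\gamma^2\min V-\gamma\lambda_k(\widetilde H)|\le C\delta\gamma$ for $k=0,1$.
\end{lemma}

Theorem~\ref{thm:gap} is immediate from these two statements. We prove Proposition~\ref{prop:model} in Section~\ref{sec:proof} and Lemma~\ref{lem:red} in Appendix~\ref{app:red}.

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
There are absolute constants $C,c>0$ such that, whenever $C\le\gamma\le cn^{3/2}$, some bounded convex domain in $\R^n$ carries a self-concordant barrier $f$ with parameter at most $3$ for which
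\[
\gap\bigl(-\tfrac12\Delta_g+\gamma^2f\bigr)\le\gamma\exp\bigl(-c\min\{\gamma,\,n^3/\gamma^2\}\bigr).
\]
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. The example is a radial perturbation of the logarithmic barrier of a ball. Although $f$ is convex, small ripples in its second derivative produce a double well in the centrifugal part of the effective radial potential.

\begin{corollary}
Let $\gamma_*(n)$ be the infimum of all $\gamma_0$ such that $\gap(-\frac12\Delta_g+\gamma^2f)\ge\gamma/2$ for every $\gamma\ge\gamma_0$ and every self-concordant barrier $f$ on a bounded domain in $\R^n$. Then $\gamma_*(n)\asymp n^{3/2}$ as $n\to\infty$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:gap} for the upper bound. For the lower bound, use Theorem~\ref{thm:sharp} with $\gamma$ a sufficiently small constant multiple of $n^{3/2}$.
\end{proof}

This is a worst-case statement. Particular barriers may have a gap for much smaller $\gamma$.

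\subsection{Comparison to prior work}
Relative to the Riemannian gap theorem of~\cite{GANW}, Theorem~\ref{thm:gap} weakens the condition on $\gamma$, replaces the constant $1/2$ by $1-o(1)$, and allows $V\ne f$. We know of no earlier lower bound on $\gamma_*(n)$. The work~\cite{GANW} also treats the operator with the Euclidean Laplacian, which we do not consider.

\paragraph{Proof comparison.}
Both proofs begin by localizing near the minimizer. The proof in~\cite{GANW} then compares $H$ with a harmonic oscillator. Ours differs in three ways.

First, our reference operator has a flat metric but keeps the anharmonic potential. Its ground state is strongly log-concave, so the Taylor remainder of $V$ never has to be small.

Second, we choose the coordinates. After normalizing $g$ to be the identity at the minimizer, the original coordinates give $g=I+O(\sqrt{n/\gamma})$ on the relevant region. Proposition~\ref{prop:model} would then require $\gamma\gg n^2$. In the coordinates $y=\frac12(x+\p f(x))$ the first-order term cancels and the error is $O(n/\gamma)$. Multiplying by $R\approx\sqrt n$ gives $\eps\approx n^{3/2}/\gamma$.

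Third, the logarithmic gradients of the two ground states differ by a vector field $X$ whose equation has a source in divergence form. We bound the source in operator norm, without differentiating it. This shows that $|X|=O(\eps)$ outside a set of probability $e^{-n}$, which turns out to be exactly the strength needed to control the first excited state.

\subsection{Proof of the gap bound}\label{sec:proof}
Throughout this subsection Assumption~\ref{ass:model} holds, $\eps$ is small, and constants may depend on an upper bound for $b$. Since $\eta\le\eps$, norms taken with respect to $G$ and $I$ agree up to a factor $1+O(\eta)$.

Let $m=\sqrt{\det G}$, and let $\Gamma$ denote the Christoffel symbols of $G$. Since $n\eta/R\le\eps$, assumption (i) gives
\begin{equation}\label{gamma}
|\Gamma(v,v')|\le C(\eta/R)|v||v'|,\qquad|\p\log m|\le C\eps .
\end{equation}
Let $\cE$ and $\cE_0$ be the forms of $\widetilde H$ and of the flat operator $H_0=-\frac12\Delta+U$. By~\eqref{gamma}, the unitary map $\varphi\mapsto\chi=m^{1/2}\varphi$ from $L^2(\vol_G)$ to $L^2(dy)$ satisfies
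\begin{equation}\label{forms}
\cE(\varphi)+\|\varphi\|^2\asymp\cE_0(\chi)+\|\chi\|^2 .
\end{equation}
Let $\chi$ range over the span of the first two Dirichlet eigenfunctions of the cube $(-1,1)^n\subseteq B_R$. If $H_R$ denotes $\widetilde H$ with Dirichlet conditions on $B_R$, the min-max principle gives
\begin{equation}\label{crude}
\lambda_1(\widetilde H)\le\lambda_1(H_R)\le Cn,\qquad\lambda_0(H_0)\le Cn .
\end{equation}

Write the normalized ground states of $\widetilde H$ and $H_0$ as $\psi=e^{-W}$ and $e^{-W_0}$, with energies $E,E_0\ge0$. Then
\begin{equation}\label{HJ}
\tfrac12\Delta_GW-\tfrac12|\nabla W|^2+U=E,\qquad\tfrac12\Delta W_0-\tfrac12|\p W_0|^2+U=E_0 .
\end{equation}
By Lemma~\ref{lem:flat}, the matrix $S=\p^2W_0$ satisfies $\sqrt a\,I\preceq S\preceq\sqrt b\,I$, and $|\p W_0|\le CR$ on $B_{3R}$. Define
\[
\mu=e^{-2W}\vol_G,\qquad\nu=e^{-2W_0}dy,\qquad w=W-W_0,\qquad X=\nabla w,\qquad L=w-\tfrac12\log m .
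\]
Thus $\mu$ and $\nu$ are probability measures, $d\mu/d\nu=e^{-2L}$, and
\begin{equation}\label{dL}
|\p L|\le2|X|+C\eps .
\end{equation}
The Bakry--\'Emery criterion~\cite{BGL} gives the Poincar\'e and log Sobolev inequalities
\begin{equation}\label{BE}
\Var_\nu(v)\le\frac1{2\sqrt a}\int|\p v|^2d\nu,\qquad\Ent_\nu(v^2)\le\frac1{\sqrt a}\int|\p v|^2d\nu .
\end{equation}
We also use the entropy inequality: for a probability measure $\pi$ and a probability density $\varrho$ with respect to $\pi$,
\begin{equation}\label{DV}
\int Z\varrho\,d\pi\le\Ent_\pi(\varrho)+\log\int e^Zd\pi .
\end{equation}
Lemma~\ref{lem:growth} shows that there are no boundary terms at infinity in the integrations by parts below.

\begin{lemma}\label{lem:exp}
We have $\int|X|^2d\mu\le C\eps^2$ and $\int\exp(cn|X|^2/\eps^2)\,d\mu\le2^{n+1}$.
\end{lemma}

\begin{proof}
For a $(1,1)$-tensor field $T$, define the one-form $(\dv_\mu T)_k=\nabla_jT^j_k-2T^j_k\p_jW$, summing over repeated indices. For a vector field $Z$ we then have
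\begin{equation}\label{ibp}
\int(\dv_\mu T)(Z)\,d\mu=-\int\tr(T\circ\nabla Z)\,d\mu .
\end{equation}
Differentiate the first equation in~\eqref{HJ} and use the identity $\dv\nabla^2W=d\Delta_GW+\Ric(\nabla W,\cdot)$. This gives
\begin{equation}\label{eqW}
\tfrac12\dv_\mu\nabla^2W=\tfrac12\Ric(\nabla W,\cdot)-dU .
\end{equation}
Differentiating the second equation gives $\frac12\p_jS_{jk}=S_{jk}\p_jW_0-\p_kU$. Regard $S$ as the $(1,1)$-tensor with components $S^j_k=S_{jk}$. Then
\begin{equation}\label{eqS}
\tfrac12(\dv_\mu S)_k=-\p_kU-S_{jk}\p_jw+\tfrac12\bigl(\Gamma^j_{jl}S_{lk}-\Gamma^l_{jk}S_{jl}\bigr).
\end{equation}
The last term, evaluated on a unit vector, is a combination of two traces of matrices of norm $O(\eta/R)$. It therefore has length at most $Cn\eta/R\le C\eps$.

Put $Y=\nabla^2w=\nabla X$ and $T=\nabla^2W_0-S$. In components,
\[
T^j_k=G^{jl}\bigl(S_{lk}-\Gamma^i_{lk}\p_iW_0\bigr)-S_{jk}.
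\]
Both $T$ and $\Ric$ vanish outside $B_{3R}$. Inside this ball $|\p W_0|\le CR$, so
\begin{equation}\label{T}
\|T\|\le C\eta,\qquad\|T\|_{\rm HS}^2\le Cn\eta^2,\qquad|\Ric(\nabla W_0,\cdot)|\le C\eps .
\end{equation}
Subtracting~\eqref{eqS} from~\eqref{eqW} yields
\begin{equation}\label{eqX}
\tfrac12\dv_\mu(Y+T)=S\,\p w+\tfrac12\Ric(X,\cdot)+\xi,\qquad|\xi|\le C\eps .
\end{equation}

We test~\eqref{eqX} against $Z=|X|^{2q-2}X$ for an integer $q\ge1$, using the norm and inner product of $G$. Since $\p w=GX$ and $\sqrt a\ge0.7$, the right side of~\eqref{eqX} evaluated on $X$ is at least
\[
(\sqrt a-C\eta)|X|^2-C\eps|X|\ge\tfrac12|X|^2-C\eps^2 .
\]
For the left side, $Y$ is self-adjoint, and so
\begin{align*}
\tr\bigl((Y+T)\circ\nabla Z\bigr)
&=|X|^{2q-2}\bigl(\|Y\|_{\rm HS}^2+\tr(TY)\bigr)+2(q-1)|X|^{2q-4}\bigl(|YX|^2+\langle YX,TX\rangle\bigr)\\
&\ge-\tfrac14|X|^{2q-2}\bigl(\|T\|_{\rm HS}^2+2(q-1)\|T\|^2\bigr)\\
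&\ge-C(n+q)\eta^2|X|^{2q-2}.
\end{align*}
Let $M_q=\int|X|^{2q}d\mu$, which is finite by Lemma~\ref{lem:growth}. By~\eqref{ibp} and $\eta^2\le\eps^2/n$,
\[
M_q\le C\bigl(\eps^2+(n+q)\eta^2\bigr)M_{q-1}\le C_1\frac{\eps^2}{n}(n+q)\,M_{q-1}.
\]
The case $q=1$ is the first claim. For the second, take $t=n/(2C_1\eps^2)$ and sum:
\[
\int e^{t|X|^2}d\mu=\sum_{q\ge0}\frac{t^qM_q}{q!}\le\sum_{q\ge0}\binom{n+q}{q}2^{-q}=2^{n+1}.\qedhere
\]
\end{proof}

The next lemma shows that states of low energy cannot concentrate where $\mu$ is extremely small.

\begin{lemma}\label{lem:ent}
Let $\varphi$ be a unit vector in the span of the first two eigenfunctions of $\widetilde H$, and let $u=\varphi/\psi$. Then $\Ent_\mu(u^2)\le Cn$.
\end{lemma}

\begin{proof}
For any $\varphi$ in the form domain, put $v=m^{1/2}e^{W_0}\varphi=(\varphi/\psi)e^{-L}$. The map $\varphi\mapsto v$ is unitary onto $L^2(\nu)$. By~\eqref{forms}, and by~\eqref{gs} applied to $H_0$,
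\begin{equation}\label{forms2}
\cE(\varphi)+n\|\varphi\|^2\asymp\int\bigl(|\p v|^2+nv^2\bigr)d\nu .
\end{equation}
For $\varphi\in C_c^\infty$, multiply the first equation in~\eqref{HJ} by $\varphi^2$, integrate by parts, and use $E\ge0$:
\[
\tfrac12\int|\nabla W|^2\varphi^2\le-\int\varphi\langle\nabla\varphi,\nabla W\rangle+\int U\varphi^2
\le\tfrac14\int|\nabla W|^2\varphi^2+2\cE(\varphi).
\]
Hence $\int|\nabla W|^2\varphi^2d\vol_G\le8\cE(\varphi)$. In the same way $\int|\p W_0|^2\chi^2dy\le8\cE_0(\chi)$. Combining these with~\eqref{gamma}, \eqref{forms} and~\eqref{forms2} gives
\begin{equation}\label{hardy}
\int|\p L|^2v^2d\nu\le C\int\bigl(|\p v|^2+nv^2\bigr)d\nu .
\end{equation}
This extends to all $v\in H^1(\nu)$ by density and Fatou's lemma.

Let $\ell$ be $L$ truncated at two finite levels, and apply~\eqref{hardy} to $v=e^{s\ell/2}$. If $|s|\le s_0$ for a small constant $s_0$, the gradient term on the right can be absorbed on the left. This leaves $\int|\p\ell|^2e^{s\ell}d\nu\le Cn\int e^{s\ell}d\nu$. By~\eqref{BE},
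\[
\frac{d}{ds}\Bigl(\frac1s\log\int e^{s\ell}d\nu\Bigr)=\frac{\Ent_\nu(e^{s\ell})}{s^2\int e^{s\ell}d\nu}\le Cn,\qquad0<|s|\le s_0 .
\]
Integrate from $0$ and remove the truncation. With $\bar L=\int L\,d\nu$, we obtain $\log\int e^{\pm s_0(L-\bar L)}d\nu\le Cn$.

Now let $\varphi$ be as in the statement. By~\eqref{crude}, \eqref{forms2} and~\eqref{BE}, we have $\Ent_\nu(v^2)\le Cn$. Therefore~\eqref{DV} gives
\begin{equation}\label{cross}
\Bigl|\int Lv^2d\nu-\bar L\Bigr|\le Cn .
\end{equation}
For $\varphi=\psi$ we have $v=e^{-L}$ and $\int Lv^2d\nu=-\frac12\Ent_\nu(v^2)\le0$. So~\eqref{cross} shows that $\bar L\le Cn$. Using~\eqref{cross} again for general $\varphi$,
\[
\Ent_\mu(u^2)=\Ent_\nu(v^2)+2\int Lv^2d\nu\le Cn .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
The bound on $\lambda_1$ is~\eqref{crude}. For the upper bound on the gap, let $\varrho=e^{-2W_0-2L}$ be the Lebesgue density of $\mu$, and put $\mathcal I=\int(\p_1\log\varrho)^2d\mu$. Integration by parts, \eqref{dL} and Lemma~\ref{lem:exp} give
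\[
\mathcal I=2\int S_{11}\,d\mu-2\int\p_1L\;\p_1\log\varrho\;d\mu\le2\sqrt b+C\eps\sqrt{\mathcal I},
\]
so $\mathcal I\le2\sqrt b+C\eps$. The Cram\'er--Rao inequality says $\Var_\mu(y_1)\ge1/\mathcal I$. The test function $u=y_1$ now gives $\gap(\widetilde H)\le\frac12(1+C\eta)\mathcal I\le\sqrt b+C\eps$.

For the lower bound, choose a unit vector $\varphi=u\psi$ in the span of the first two eigenfunctions such that $v=ue^{-L}$ has $\int v\,d\nu=0$. This is possible because the span is two-dimensional. By~\eqref{gs},
\[
\int|\nabla u|^2d\mu\le2\gap(\widetilde H).
\]
By~\eqref{DV} and Lemmas~\ref{lem:exp} and~\ref{lem:ent},
\[
\frac{cn}{\eps^2}\int|X|^2u^2d\mu\le\Ent_\mu(u^2)+(n+1)\log2\le Cn .
\]
Hence $\int|\p L|^2u^2d\mu\le C\eps^2$ by~\eqref{dL}. The Poincar\'e inequality in~\eqref{BE} now yields
\[
2\sqrt a\le\int|\p v|^2d\nu=\int|\p u-u\,\p L|^2d\mu\le\Bigl((1+C\eta)\sqrt{2\gap(\widetilde H)}+C\eps\Bigr)^2 .
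\]
Since the gap is bounded above, it follows that $\gap(\widetilde H)\ge\sqrt a-C\eps$.
\end{proof}

\section{Application to the quantum interior point method}\label{sec:ipm}

\subsection{Set-up}
Let $M$ be bounded, let $f$ be a self-concordant barrier with parameter $\vartheta$, and let $\cc\in\R^n$. For $t>0$, let $x_t$ minimize $V_t=f+t\langle\cc,\cdot\rangle$. Let $\psi_t$ be the ground state of $H_t=-\frac12\Delta_g+\gamma^2V_t$, and put
\[
D_t=\{x:\|x-x_t\|_{x_t}\le\tfrac12\}.
\]
Since $t\cc=-\p f(x_t)$, we have $\|\cc\|^*_{x_t}\le\sqrt\vartheta/t$. It is standard~\cite{NN} that $\langle\cc,x_t\rangle-\inf_M\langle\cc,\cdot\rangle\le\vartheta/t$. So every point of $D_t$ is optimal up to an error $(\vartheta+\frac12\sqrt\vartheta)/t$.

\subsection{Length of the quantum central path}

\begin{theorem}\label{thm:ipm}
There is an absolute constant $C$ such that, if $\gamma\ge Cn^{3/2}$, then for all $t,t'>0$,
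\[
\gap(H_t)\ge\frac\gamma2,\qquad\int_{M\setminus D_t}\psi_t^2\,d\vol_g\le\frac{Cn}{\gamma},\qquad\|\psi_t-\psi_{t'}\|\le6\sqrt{\gamma\vartheta}\,\Bigl|\log\frac t{t'}\Bigr| .
\]
\end{theorem}

\begin{proof}
Fix $t$, subtract a constant so that $\min V_t=0$, and put $\mu=\psi_t^2\vol_g$. Theorem~\ref{thm:gap} gives the first claim, and also $\lambda_0\le C_0n\gamma$.

By~\eqref{dikin}, $V_t\ge1/32$ on $\p D_t$. By convexity the same holds outside $D_t$. Let $\omega$ be the Riemannian distance to $D_t$. Apply~\eqref{agmon} with $Q=\gamma^2V_t$ to truncations of $\omega$, and pass to the limit:
\[
\Bigl(\frac{\gamma^2}{32}-\lambda_0-\frac12\Bigr)\int_{M\setminus D_t}e^{2\omega}d\mu\le\lambda_0 .
\]
If $C$ is large, this gives $\int_{M\setminus D_t}e^{2\omega}d\mu\le64C_0n/\gamma\le1$. The second claim follows, and so does $\int e^{2\omega}d\mu\le2$.

By self-concordance, $x\mapsto\log\|\cc\|_x^*$ is $1$-Lipschitz for the metric $g$ (we may assume $\cc\ne0$). Together with~\eqref{dikin}, this gives $\|\cc\|_x^*\le2e^{\omega(x)}\sqrt\vartheta/t$. For $u=\langle\cc,\cdot\rangle$, the gap bound and~\eqref{gs} then imply
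\[
\Var_\mu(u)\le\frac1\gamma\int(\|\cc\|_x^*)^2d\mu\le\frac{8\vartheta}{\gamma t^2}.
\]
Since $u$ is bounded, $\psi_t$ is differentiable in $t$. Its derivative $\dot\psi_t$ is orthogonal to $\psi_t$ and satisfies $(H_t-\lambda_0)\dot\psi_t=-\gamma^2(u-\int u\,d\mu)\psi_t$. Therefore
\[
\|\dot\psi_t\|\le\frac{\gamma^2\sqrt{\Var_\mu(u)}}{\gamma/2}\le\frac{6\sqrt{\gamma\vartheta}}{t},
\]
and integrating in $t$ proves the last claim.
\end{proof}

\begin{corollary}
Let $\gamma$ be a sufficiently large constant multiple of $n^{3/2}$, and let $0<t_0<t_1$. One can pass from $\psi_{t_0}$ to $\psi_{t_1}$ through
\[
O\bigl(1+n^{3/4}\sqrt\vartheta\,\log(t_1/t_0)\bigr)
\]
ground states of operators with gap at least $\gamma/2$, in such a way that consecutive states have inner product at least $1/2$.
\end{corollary}
\begin{proof}
Increase $\log t$ in increments of at most $1/(6\sqrt{\gamma\vartheta})$. Consecutive unit vectors are then at distance at most $1$.
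\end{proof}

\begin{remark}
These are the spectral properties used by the annealing procedure of~\cite{GANW}. Its other requirements, namely an initial state, estimates of the ground state energies, and access to the evolution generated by $H_t$, are not addressed here. Theorem~\ref{thm:sharp} shows that this value of $\gamma$ is needed for a gap guarantee over all barriers. It is not a lower bound on the complexity of the optimization problem.
\end{remark}

\appendix

\section{Proof of the reduction to a nearly flat model}\label{app:red}

We prove Lemma~\ref{lem:red}. Operator norms of derivatives of radial cutoffs obey dimension-free bounds. Indeed, the norm of a symmetric multilinear form is attained on the diagonal, and along a unit speed line the function $r=|x|$ satisfies $|r'|\le1$, $|r''|\le1/r$ and $|r'''|\le3/r^2$.

\paragraph{Normalization.}
Make an affine change of variables so that $V$ is minimized at $0$ and $g(0)=I$. Subtract a constant from $V$ and an affine function from $f$, so that $V$, $f$ and their gradients vanish at $0$. Let $h=\gamma^{-1/2}$, and replace $f,V$ by $h^{-2}f(h\,\cdot)$ and $h^{-2}V(h\,\cdot)$. In the new variables,
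\[
H/\gamma=-\tfrac12\Delta_g+V,\qquad g\preceq\p^2V\preceq\kappa g,\qquad\|\p^3f\|\le16h\ \text{ on }B_{1/(2h)},
\]
where the last bound uses~\eqref{dikin}. Put $R=\sqrt{n/\delta}$. Since $\delta=\sqrt n\,h^{2/3}$,
\begin{equation}\label{scales}
hR\le\delta,\qquad h^2R^3=\delta^{3/2},\qquad n=\delta R^2,\qquad R^{-2}\le\delta .
\end{equation}

\paragraph{The metric.}
Fix a smooth function $\zeta$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Define
\[
p(x)=\tfrac12\zeta(|x|/R)\bigl(f(x)-\tfrac12|x|^2\bigr),\qquad\tilde g=I+2\p^2p,\qquad\Phi(x)=x+\p p(x).
\]
Then $\|\p^kp\|\le ChR^{3-k}$ for $k\le3$, and $\tilde g=g$ on $B_{2R}$. For small $\delta$, the map $\Phi$ is a diffeomorphism of $\R^n$ which fixes $0$, is the identity outside $B_{3R}$, and moves points by at most $R$. Its inverse $\Psi$ therefore maps $B_{3R}$ onto itself and $B_R$ into $B_{2R}$.

Let $G=\Psi^*\tilde g$. Put $A=(\p^2p)\circ\Psi$ and $K=A(I+A)^{-1}$, so that $\p\Psi=(I+A)^{-1}=I-K$. Since $I+2A=(I+A)^2-A^2$, we have the key cancellation
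\begin{equation}\label{minty}
G=(I+A)^{-1}(I+2A)(I+A)^{-1}=I-K^2 .
\end{equation}
From $\|K\|\le ChR$ and $\|\p_vK\|\le Ch|v|$ we get $\|G-I\|\le Ch^2R^2$ and $\|\p_vG\|\le Ch^2R|v|$.

The metric $\tilde g$ is a Hessian metric in the coordinates $x$. Its curvature tensor is therefore $\mathrm{Rm}(v,v')=-[\Sigma_v,\Sigma_{v'}]$, where $\Sigma_v=\frac12\tilde g^{-1}\p_v\tilde g$; see~\cite[Chapter 2]{Shima}. As $\|\Sigma_v\|\le Ch|v|$, we obtain $\|\Ric_G\|\le Cnh^2\le Ch^2R^2$. Thus Assumption~\ref{ass:model}(i) holds with $\eta=Ch^2R^2$, and $\eps=C\delta^{3/2}$.

\paragraph{The potential.}
On $B_{3R}$ let $\widehat V=V\circ\Psi$. Then
\[
\p^2\widehat V[v,v]=\p^2V[(I-K)v,(I-K)v]-\langle\p V,(\p_vK)v\rangle .
\]
On this ball $g=I+O(hR)$ and $|\p V|\le CR$. Hence $(1-C_1\delta)I\preceq\p^2\widehat V\preceq(\kappa+C_1\delta)I$. Put
\[
a=1-C_1\delta,\qquad\Lambda=\kappa-1+2C_1\delta,\qquad V_1=\widehat V-\tfrac a2|y|^2 .
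\]
Then $0\preceq\p^2V_1\preceq\Lambda I$, and $V_1$ and its gradient vanish at $0$. Consequently $\|\p^2(\zeta(|y|/R)V_1)\|\le C_2\Lambda$ on $\R^n$.

Fix a smooth convex nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta'=1$ on $[4,\infty)$. Define
\[
U(y)=\tfrac a2|y|^2+\zeta(|y|/R)V_1(y)+C_2\Lambda R^2\,\Theta(|y|^2/R^2).
\]
The last term is convex with Hessian at most $C\Lambda I$, and its Hessian equals $2C_2\Lambda I$ outside $B_{2R}$. The middle term is convex on $B_{2R}$. So $aI\preceq\p^2U\preceq(a+C\Lambda)I$, which gives Assumption~\ref{ass:model}(ii) with the stated $a$ and $b$. Moreover $U=\widehat V$ on $B_R$.

\paragraph{Localization.}
The map $\Psi$ is an isometry from $(B_R,G)$ onto a subset of $(M,g)$, and it carries $U$ to $V$. Thus $H_R$ is a Dirichlet restriction of both $\widetilde H$ and $H/\gamma$. Let $\widehat H$ be either of these two operators, with form $\widehat\cE$. We claim that
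\begin{equation}\label{ims}
\lambda_k(H_R)-CR^{-2}\le\lambda_k(\widehat H)\le\lambda_k(H_R),\qquad k=0,1 .
\end{equation}
By~\eqref{scales}, this completes the proof. The upper bound is the min-max principle.

For the lower bound, take smooth $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$ and $|\nabla\zeta_i|\le C/R$, where $\zeta_1=1$ on $B_{R/2}$ and $\zeta_1$ is supported in $B_R$. On the support of $\zeta_2$ the potential is at least $R^2/16$. For $U$ this is clear. For $V$ it holds on the boundary of $\Psi(B_{R/2})$, and hence outside that set by convexity. The IMS localization formula~\cite{Simon} gives
\[
\widehat\cE(\varphi)=\sum_{i=1}^2\Bigl(\widehat\cE(\zeta_i\varphi)-\tfrac12\int|\nabla\zeta_i|^2\varphi^2\Bigr)
\ge\widehat\cE(\zeta_1\varphi)+\tfrac{R^2}{16}\|\zeta_2\varphi\|^2-CR^{-2}\|\varphi\|^2 .
\]
The map $\varphi\mapsto(\zeta_1\varphi,\zeta_2\varphi)$ is an isometry. So $\lambda_k(\widehat H)+CR^{-2}$ is at least the $k$th min-max value of $H_R\oplus(R^2/16)$. By~\eqref{crude}, $\lambda_1(H_R)\le C\delta R^2\le R^2/16$, so for $k=0,1$ this value is $\lambda_k(H_R)$. This proves~\eqref{ims}.\qed

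\section{Proof of the sharpness result}\label{app:sharp}

Symbols introduced in this appendix are local to it. Put
\[
N=\frac{n-1}2,\qquad\tau=\sqrt{N/\gamma},\qquad\text{so that}\qquad N\tau^4=N^3/\gamma^2 .
\]

\begin{proposition}\label{prop:radial}
There are absolute constants $\tau_0,c,C_0>0$ such that, if $\tau\le\tau_0$ and $N\tau^4\ge C_0$, then some self-concordant barrier $f$ on $B_2\subset\R^n$ with parameter at most $2$ satisfies
\[
\gap\bigl(-\tfrac12\Delta_g+\gamma^2f\bigr)\le\gamma\exp(-cN\tau^4).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $k=\min\{n,\lfloor2\tau_0^2\gamma\rfloor\}$. In dimension $k$ we have $\tau\le\tau_0$ and $N\tau^4\ge c'\min\{\gamma,n^3/\gamma^2\}$. This is at least $C_0$ if the constants in the theorem are chosen suitably, so Proposition~\ref{prop:radial} applies in dimension $k$. If $k<n$, add the barrier $-\log(1-|x'|^2)$, which has parameter $1$, in the remaining variables $x'$. The resulting operator is a tensor sum, so its gap is at most that of the $k$-dimensional factor.
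\end{proof}

We now prove Proposition~\ref{prop:radial}. The constants are chosen in the following order: first $\alpha$ small, then $\sigma$ small, then $\tau_0$ small, and finally $C_0$ large. Note that $N\ge C_0$.

\subsection{The barriers}
Fix $P\in C_c^\infty(\frac18,8)$ with $P(\rho)=\rho^3$ on $[\frac14,4]$. Fix $\beta\in C_c^\infty(-1,1)$ with $\beta''=-1$ on $[-\frac12,\frac12]$, and for $t\in[0,1]$ put
\[
\beta_t(s)=(1-t)\beta(s+2)+t\beta(s-2).
\]
Let $\ell=\sigma\tau^2$, and let $\rho_*\in[\frac12,2]$ be a point specified below. With $\rho=|x|/\tau$, define $f_t(x)=\tau^2F_t(\rho)$, where
\begin{gather*}
F_t(\rho)=\bar F(\rho)+\alpha\tau\ell^3\beta_t\Bigl(\frac{\rho-\rho_*}{\ell}\Bigr),\\
\bar F(\rho)=-\frac2{\tau^2}\log\Bigl(1-\frac{\tau^2\rho^2}4\Bigr)+\alpha\tau P(\rho).
\end{gather*}

Thus $f_t=f_\circ+p$, where $f_\circ=-2\log(1-|x|^2/4)$ and $p$ is smooth, vanishes near $0$, and is supported in $B_{8\tau}$. By the bounds on radial functions at the start of Appendix~\ref{app:red}, $\|\p^3p\|\le C\alpha$ with $C$ absolute. Fix $\alpha$ so that $\|\p^3p\|\le1/10$. Then $\|\p^2p\|\le\tau$.

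The function $f_\circ$ is twice the standard barrier of the ball. It has parameter $2$, satisfies $\p^2f_\circ\succeq I$, and obeys $|\p^3f_\circ[v,v,v]|\le\sqrt2\,(\p^2f_\circ[v,v])^{3/2}$. Therefore
\[
|\p^3f_t[v,v,v]|\le\bigl(\sqrt2+\tfrac1{10}\bigr)(1-\tau)^{-3/2}\bigl(\p^2f_t[v,v]\bigr)^{3/2},
\]
and $f_t$ is self-concordant for small $\tau$. On $B_{8\tau}$ its gradient is $O(\tau)$, and elsewhere $f_t=f_\circ$. So its parameter is at most $2$.

\subsection{The effective radial potential}
For $f=\tau^2F(\rho)$, the Hessian metric is $\tau^2(F''d\rho^2+\rho F'd\theta^2)$, where $d\theta^2$ is the round metric on the sphere. Radial arc length is $ds=\tau\sqrt{F''}\,d\rho$. The radial volume element is a constant multiple of $e^{2\xi}ds$, where $\xi=\frac N2\log(\rho F')$.

Let $\varphi=e^{-\xi}\chi$ be radial and compactly supported away from $0$. Up to the same constant factor, $\|\varphi\|^2=\int\chi^2ds$ and
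\begin{equation}\label{radial}
\cE(\varphi)=\int\bigl(\tfrac12\chi_s^2+\gamma NQ\,\chi^2\bigr)ds,\qquad\gamma NQ=\tfrac12\xi_s^2+\tfrac12\xi_{ss}+\gamma^2\tau^2F .
\end{equation}
Put $q=\rho F''/F'$ and $j=(1+q)/(\rho\sqrt{F''})$. Then $\xi_s=Nj/(2\tau)$ and $j^2=(1+q)^2/(q\rho F')$. Since $\gamma N=N^2/\tau^2=\gamma^2\tau^2$,
\begin{equation}\label{Q}
Q=\frac1{2\rho F'}+F+\frac{(q-1)^2}{8q\rho F'}+\frac{j'}{4N\sqrt{F''}} .
\end{equation}
Write $\bar Q,\bar q$ and $Q_t,q_t$ for these quantities when $F=\bar F$ and $F=F_t$.

On $(0,8]$ we have $\bar F'=\rho(1+O(\tau))$, $\bar F''=1+O(\tau)$ and $\bar F'''=O(\tau)$. Hence $j'=O(\rho^{-2})$ and
\[
\bar Q=\tfrac12(\rho^{-2}+\rho^2)\bigl(1+O(\tau+1/N)\bigr).
\]
On $[8,2/\tau)$ we have $\bar F\ge32$, $\bar F''\ge1$ and $j=2\rho^{-1}(1+\tau^2\rho^2/4)^{-1/2}$, so $\bar Q\ge31$. It follows that $\bar Q$ attains its global minimum $Q_*$ at a point of $[\frac12,2]$. We take $\rho_*$ to be such a point.

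On $[\frac14,4]$ we have $\bar F=\frac12\rho^2+\alpha\tau\rho^3+O(\tau^2)$ in the $C^5$ norm. Therefore, on this interval,
\begin{equation}\label{base}
0\le\bar Q-Q_*\le C(\rho-\rho_*)^2,\qquad\bar q-1=3\alpha\tau\rho+O(\tau^2).
\end{equation}

Now consider the window $|\rho-\rho_*|\le3\ell$, and evaluate $\beta_t''$ at $(\rho-\rho_*)/\ell$. The difference $F_t-\bar F$ and its first three derivatives are, in order,
\[
O(\tau\ell^3),\qquad O(\tau\ell^2),\qquad\alpha\tau\ell\beta_t'',\qquad O(\tau).
\]
Since $\ell\le\tau^2$, we get $q_t-\bar q=\alpha\tau\ell\beta_t''+O(\tau^2\ell)$. With~\eqref{base} this gives
\[
(q_t-1)^2-(\bar q-1)^2=6\alpha^2\rho\,\tau^2\ell\,\beta_t''+O(\tau^3\ell).
\]
The denominator of the third term in~\eqref{Q} is $8\rho^2(1+O(\tau))$, and it changes by $O(\tau\ell)$. The first two terms change by $O(\tau\ell^2)=O(\tau^3\ell)$, and the last by $O(\tau/N)$. Adding these contributions and using~\eqref{base}, we find that in the window
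\begin{equation}\label{wells}
Q_t-Q_*=\tau^2\ell\,\Bigl[\frac{3\alpha^2}{4\rho}\beta_t''+O\Bigl(\sigma+\tau+\frac1{\sigma N\tau^3}\Bigr)\Bigr].
\end{equation}
By the order in which the constants are chosen, the error term is as small as we like compared with $\alpha^2$.

\subsection{Tunneling}
Put $D=\gamma N\tau^2\ell=N^2\ell$. Let $I_-=\rho_*+[-3\ell,-\ell]$ and $I_+=\rho_*+[\ell,3\ell]$. Define $I_0=I_-$, $I_1=I_+$, and $I_t=I_-\cup I_+$ for $0<t<1$. Outside $I_t$ we have $Q_t=\bar Q\ge Q_*$.

One of the weights $t$ and $1-t$ is at least $1/2$. So by~\eqref{wells}, $\gamma N(Q_t-Q_*)\le-cD$ on an interval of $\rho$-length $\ell$. Use a sine function on this interval as $\chi$ in~\eqref{radial}. Its kinetic energy is at most
\[
\frac{C}{(\tau\ell)^2}=\frac{CD}{\sigma^3(N\tau^4)^2},
\]
which is negligible compared with $D$. Hence the ground state energy satisfies $\lambda_0\le\gamma NQ_*-c_1D$. Using~\eqref{wells} once more,
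\begin{equation}\label{barrier}
\gamma NQ_t-\lambda_0\ge c_1D\ \text{ outside }I_t,\qquad\gamma NQ_t-\lambda_0\ge-CD\ \text{ on }I_t .
\end{equation}

The ground state $\psi_t$ is unique, and therefore radial. Let $\mu_t=\psi_t^2\vol$. By~\eqref{radial}, $\cE(\varphi)\ge\int\gamma NQ_t\,\varphi^2d\vol$ for radial $\varphi$ compactly supported away from $0$. Such functions are dense among radial functions in the form domain, and $Q_t$ is bounded below. So the inequality holds for all radial $\varphi$ in the form domain, and we may apply~\eqref{agmon} with
\[
\omega=\theta_0\min\Bigl\{\frac{\dist(\rho,I_t)}{\ell},\frac12\Bigr\},\qquad\theta_0=\tau\ell\sqrt{c_1D/2}=\sqrt{c_1/2}\;\sigma^{3/2}N\tau^4 .
\]
Since $F_t''\ge1/2$, we have $\frac12|\nabla\omega|^2\le c_1D/2$. Also $\omega$ vanishes on $I_t$. Then~\eqref{agmon} and~\eqref{barrier} give $\int_{\rho\notin I_t}e^{2\omega}d\mu_t\le C$, and so
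\begin{equation}\label{mass}
\mu_t\{\dist(\rho,I_t)\ge\ell/2\}\le Ce^{-\theta_0}.
\end{equation}

For $C_0$ large, \eqref{mass} shows that $\mu_t\{\rho>\rho_*\}$ is less than $1/2$ at $t=0$ and greater than $1/2$ at $t=1$. This mass is continuous in $t$, because the coefficients of the operator vary smoothly, only on a fixed compact set, and the lowest eigenvalue is simple. Choose $t$ for which it equals $1/2$.

Let $u$ equal $-1$ for $\rho\le\rho_*-\ell/2$, equal $1$ for $\rho\ge\rho_*+\ell/2$, and be linear in $\rho$ in between. By~\eqref{mass}, the middle interval has mass at most $Ce^{-\theta_0}$. Therefore $\Var_{\mu_t}(u)\ge1/2$, and~\eqref{gs} gives
\[
\gap\le\frac{Ce^{-\theta_0}}{(\tau\ell)^2}=\frac{C\gamma\,e^{-\theta_0}}{\sigma^2N\tau^4}\le\gamma e^{-\theta_0}
\]
for $C_0$ large. This proves Proposition~\ref{prop:radial}.\qed

\section{Auxiliary results}
Both lemmas use the notation of Section~\ref{sec:proof}.

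\begin{lemma}\label{lem:flat}
We have $\sqrt a\,I\preceq\p^2W_0\preceq\sqrt b\,I$, and $|\p W_0(y)|\le C(\sqrt n+|y|)$.
\end{lemma}

\begin{proof}
The lower Hessian bound is due to Brascamp and Lieb~\cite[Theorem 6.1]{BL}. We recall an argument that gives both bounds. For $\sigma>0$, put $\varphi_\sigma=e^{-\sigma|y|^2/2}$ and $U_\sigma=U-\frac12\sigma^2|y|^2$. The Feynman--Kac formula gives
\[
\bigl(e^{-t(H_0-n\sigma/2)}\varphi_\sigma\bigr)(y)=\varphi_\sigma(y)\;\mathbb E\exp\Bigl(-\int_0^tU_\sigma(e^{-\sigma s}y+Z_s)\,ds\Bigr),
\]
where $Z$ is an Ornstein--Uhlenbeck process started at $0$. For $\sigma=\sqrt a$ the function $U_\sigma$ is convex, so the expectation is log-concave in $y$ by Pr\'ekopa's theorem. For $\sigma=\sqrt b$ it is concave, so the expectation is log-convex by H\"older's inequality. After normalization, the left side converges to $e^{-W_0}$ in $L^2$ as $t\to\infty$, and so almost everywhere along a subsequence. This proves the Hessian bounds.

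At the minimizer $y_0$ of $W_0$, equation~\eqref{HJ} gives $\frac a2|y_0|^2\le U(y_0)\le E_0\le Cn$. Hence $|\p W_0(y)|\le\sqrt b\,|y-y_0|\le C(\sqrt n+|y|)$.
\end{proof}

\begin{lemma}\label{lem:growth}
The functions $W$, $\p W$ and $\p^2W$ grow at most polynomially, and $\mu$ has finite moments of all orders.
\end{lemma}

\begin{proof}
The statement is qualitative, so constants here may depend on all the data. Outside $B_{3R}$, the positive function $\psi$ solves $\Delta\psi=2(U-E)\psi$, with $U=O(|y|^2)$ and $\p U=O(|y|)$. Harnack's inequality and the Schauder estimates on balls of radius $1/|y|$ give $\|\p^k\psi(y)\|\le C|y|^k\psi(y)$ for $k=1,2$ and large $|y|$. This implies the growth bounds. Applying~\eqref{agmon} with $Q=U$ to truncations of $\omega=|y|$ shows that $\int e^{2|y|}d\mu<\infty$.
\end{proof}

\end{document}
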